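\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\W}{\mathcal W}
\newcommand{\Haus}{\dim_{\mathrm H}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\loss}{loss}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\begin{document}

\title[A pointwise estimate in Furstenberg's intersection problem]{A pointwise estimate in Furstenberg's intersection problem, with an application to Graham's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study intersections of missing digit sets in pairwise coprime bases above the critical dimension. Under an entropy condition on the digit sets, we show that a power saving for the largest Fourier coefficient gives a power saving on every slice. There are no exceptional translations and there is no averaging over directions. When each set omits one digit, the condition says only that the expected dimension is positive. As a consequence, for each non-integer $\alpha>1$, every large integer is a sum of distinct powers of $3$, distinct powers of $4$ and one number $\lfloor m^\alpha\rfloor$. We also verify a weighted form of the condition for the bases $3,5,7$. This reduces Graham's conjecture, that $\binom{2n}{n}$ is coprime to $105$ infinitely often, to Schanuel's conjecture and a conjectural many-term form of Baker's theorem.
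\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Intersections above the critical dimension}
Furstenberg \cite{Fu} proposed that expansions in independent bases share no structure. For small invariant sets this predicts an almost empty intersection. For large ones it predicts many common points. The best known instance of the second prediction is the following.

\begin{conj}[Graham]\label{Graham}
There are infinitely many $n$ such that $\binom{2n}{n}$ is coprime to $105$.
\end{conj}

By Kummer's theorem, this asks for integers whose digits in base $p$ are all below $p/2$, for $p=3,5,7$. The three digit sets have total dimension $2.026\ldots$, barely above the critical value $2$, see \cite{Po}. The problem for two primes was solved in \cite{EGRS}. For three or more very large primes, Bloom and Croot \cite{BC}, improving \cite{CMS}, found integers for which almost all digits are small. In the opposite direction we have the solution of Furstenberg's intersection conjecture, due to Shmerkin \cite{Sh} and Wu \cite{Wu} for two bases and to Corso and Shmerkin \cite{CS} in general.

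\begin{thm}[Shmerkin, Wu, Corso--Shmerkin]\label{CS}
Let $g_1,\dots,g_r\ge2$ be pairwise multiplicatively independent integers and let $F_i\subset[0,1]$ be closed and $\times g_i$ invariant. For all non-constant affine maps $f_i$,
\[
\Haus \bigcap_i f_i(F_i)\le \max\Big\{0,\sum_i\Haus F_i-(r-1)\Big\}.
\]
\end{thm}

Yu \cite{Yu1} refined the subcritical case to a uniform sparseness statement, and Austin \cite{Au} gave a short proof for two bases. These results are upper bounds and they detect no cancellation. Finer information is available on average. For example, projections have $L^q$ densities in typical directions \cite{SS,Sh}, and for a single base they have $L^2$ densities in algebraic irrational directions \cite{JX}. Such statements say nothing about one given line, and Graham's problem concerns one given line. Moreover, there are directions in which the projection is singular \cite{NPS}. Our aim is to obtain cancellation on every line in the direction $(1,\dots,1)$.

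Let $g_1,\dots,g_r\ge2$ be pairwise coprime, let $D_i\subset\{0,\dots,g_i-1\}$, and put
\[
d=r-1\ge1,\qquad s_i=\frac{\log\#D_i}{\log g_i},\qquad h=\sum_i s_i-d.
\]
Let $A_i(N)$ be the set of sums $\sum a_jg_i^j$ over $j\ge0$ with $g_i^j<N$, where $a_j\in D_i$. Let $\mu_N$ be the law of $(z_1-z_r,\dots,z_d-z_r)$, where the $z_i$ are independent and uniform in $A_i(N)$. Then $\mu_N(v)$ is the normalised size of the intersection $A_r(N)\cap\bigcap_{i\le d}(A_i(N)-v_i)$. Its expected order is $N^{-d}$.

For a random variable $X$ in $\Z/g\Z$ with Shannon entropy $H(X)$, we write $\Def(X)=\log g-H(X)$.

\begin{defn}\label{contr}
Let $a$ be uniform on $D\subset\{0,\dots,g-1\}$ and let $\eta,\beta\ge0$. We say that $D$ is $(\eta,\beta)$-contracting if
\[
\Def(X+a)\le\eta\Def(X)+\beta\log g
\]
for every random variable $X$ in $\Z/g\Z$ independent of $a$. If $\beta=0$ we say that $D$ is $\eta$-contracting.
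\end{defn}

This is a strong data processing inequality in the sense of Ahlswede and G\'acs \cite{AG}. Taking $X$ constant shows that $\eta+\beta\ge1-\log\#D/\log g$. Our main result is the following.

\begin{thm}\label{MAIN}
Suppose that $D_i$ is $\eta_i$-contracting and $\eta_1+\dots+\eta_r<1$. For each $\epsilon>0$ there is $c>0$ such that, for all large $N$ and all $\sigma:\Z^d\to\mathbb C$ with $\sum_v|\sigma(v)|\le1$,
\[
\sup_\xi|\hat\mu_N(\xi)\hat\sigma(\xi)|\le N^{-\epsilon}\quad\Longrightarrow\quad \sup_v|\mu_N*\sigma(v)|\le N^{-d-c}.
\]
\end{thm}

Thus the circle method works at every point as if $\int|\hat\mu_N|$ were $N^{-d+o(1)}$. If $D_i$ omits a single digit, we can take $\eta_i=1-s_i$ (Section \ref{CONST}), and the hypothesis becomes $h>0$. This is sharp up to the endpoint. Indeed, if $h<0$, the conclusion fails for small $\epsilon$ when $\sigma$ consists of random signs on $N^{3\epsilon}$ widely spaced points.

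The hypothesis also holds for the digits $\{0,1\}$ in bases $3$ and $4$. This gives the following result, in which the third summand can be as thin as we like.

\begin{cor}\label{BASIS}
Let $\alpha>1$ be a non-integer. Every large integer can be written as $a+b+\lfloor m^\alpha\rfloor$, where $a$ is a sum of distinct powers of $3$ and $b$ is a sum of distinct powers of $4$.
\end{cor}

The frequencies at which $\hat\mu_N$ is large come from numbers with few non-zero digits which nearly cancel. One expects that this happens only for trivial reasons. We formulate this expectation as follows. Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{conj}[Sparse sums]\label{SPARSE}
Let $p_1,\dots,p_r\ge2$ be pairwise coprime. There is $C>1$ with the following property. If each $\xi_i$ is a sum of at most $m$ numbers $\pm p_i^{j}$, $j\in\Z$, and $X=\max_i\|\xi_i\|>0$, then
\[
\|\xi_1+\dots+\xi_r\|\ge C^{-m}X\big(\log(2/X)\big)^{-C}.
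\]
\end{conj}

For $r=2$ and $m=1$ this is Baker's theorem. In general it is what a Borel--Cantelli count predicts if the leading digits of powers behave randomly. It is far beyond the known bounds, see \cite{St}.

\begin{thm}\label{COND}
Assume Conjecture \ref{SPARSE} for $3,5,7$, and assume that $1/\log3$, $1/\log5$, $1/\log7$ are linearly independent over $\mathbb Q$. Then Graham's conjecture is true. Moreover, for arbitrarily large $N$ there are at least $N^{0.014}$ integers $n\le N$ with $\binom{2n}{n}$ coprime to $105$.
\end{thm}

The linear independence follows from Schanuel's conjecture, see \cite[Section 9]{Yu1}. Yu \cite{Yu2} deduced Graham's conjecture from Schanuel's conjecture together with a geometric conjecture on radial projections of Cantor sets. In Theorem \ref{COND} no geometric hypothesis remains. We stress that Theorem \ref{COND} is conditional and that we do not prove Graham's conjecture. Theorem \ref{MAIN}, Corollary \ref{BASIS} and everything in Sections \ref{SLICE}--\ref{CONST} are unconditional.

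\subsection{Slices below their natural resolution}
Consider the small cubes of a product of Cantor sets which meet a given line. Theorem \ref{CS} bounds their number. We need to know in addition \emph{where} the line passes through them. A mean square estimate shows that the next digits behave as expected, unless the position of the line in the cube belongs to a small exceptional set. The danger is that one line meets all of its cubes in exceptional positions.

Theorem \ref{SR} rules this out. Its proof rests on an entropy inequality, Lemma \ref{COMP}(3). Heuristically, restricting a block of digits to $D_i$ does no more harm than freezing the block with probability $\eta_i$ and leaving it free otherwise. Each block brings one unit of fresh randomness and freezes $\sum\eta_i<1$ units on average. So any lack of equidistribution dies out like a subcritical branching process. Comparing noise with erasures is a familiar idea for independent noise, see \cite{PW,Sa}. The point here is that it survives conditioning on a single line.

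\section{Structure of this paper}
Section \ref{NOT} fixes notation. In Section \ref{SLICE} we use Theorem \ref{CS} to show that the digits of a large slice are nearly uniform. Section \ref{WIN} contains the geometry of numbers and the Diophantine input. Theorem \ref{SR} is proved in Section \ref{ERA}, and Theorem \ref{MAIN} and Corollary \ref{BASIS} in Section \ref{NOISE}. We estimate contraction constants in Section \ref{CONST} and prove Theorem \ref{COND} in Section \ref{GRA}.

\section{Notation}\label{NOT}

\subsection{Conventions}
Logarithms are in base $2$ and balls are taken in the supremum norm. We write $\hat f(\xi)=\sum_v f(v)e^{-2\pi i v\cdot\xi}$ and $\tilde f(v)=f(-v)$. Implied constants may depend on the bases and the digit sets. We assume that $h>0$ and fix an integer $R\ge r/h$.

\subsection{Positions and levels}
A \emph{position} is a pair $p=(i,j)$ with $1\le i\le r$ and $j\ge0$. It stands for the $j$th digit in base $g_i$, and we write $g_p=g_i$ and $D_p=D_i$. Its \emph{level} is $j\log g_i$, its \emph{length} is $\log g_i$, and its \emph{class} is $j \bmod R$. An interval $J$ of levels also denotes the set of positions with level in $J$. We write $J^c$ for the set obtained from $J$ by deleting the class $c$.

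For a finite set $\mathcal P$ of positions, let $A_{\mathcal P}\subset\Z^r$ consist of the vectors $z$ with
\[
z_i=\sum_{j:(i,j)\in\mathcal P}a_{(i,j)}g_i^j,\qquad a_{(i,j)}\in D_i.
\]
Let $\pi z=(z_1-z_r,\dots,z_d-z_r)$, and let $\mu_{\mathcal P}$ be the image under $\pi$ of the uniform probability measure on $A_{\mathcal P}$. Disjoint unions of sets of positions correspond to convolutions, and $\mu_N=\mu_{[0,\log N)}$.

\subsection{Entropy}
We write $I$ for mutual information and $\mathsf h$ for differential entropy. For independent $A,B,C$ in a finite abelian group we have \cite{KV}
\begin{equation}\label{KV}
H(A+B+C)-H(A+B)\le H(B+C)-H(B).
\end{equation}
For each $\epsilon>0$ and $g$ there is $C$ such that any two laws $\nu,\nu'$ on $\Z/g\Z$ satisfy
\begin{equation}\label{stab}
\Def(\nu)\le(1+\epsilon)\Def(\nu')+C\|\nu-\nu'\|_1^2.
\end{equation}
To see this, let $\varphi(x)=x\ln x-x+1$. It is enough that $\varphi(x)\le(1+\epsilon)\varphi(y)+C(x-y)^2$ on $[0,g]^2$. Near $(1,1)$ this holds because $\sqrt\varphi$ is Lipschitz there, and elsewhere it holds by compactness.

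\section{Slices with prescribed digits}\label{SLICE}
Deleting a sparse periodic set of digits is a standard device, see \cite{SS,Sh}. The passage from lines to tubes in the next proof is Furstenberg's microset argument \cite{Fu08}.

\begin{lma}\label{TUBE}
Let $J=[K,K')$ with $K\ge0$ and $L=K'-K$. Let $\mathcal P$ be $J$ or $J^c$, and let $B$ be a ball of radius $2^K$. Then, uniformly in $K$ and $B$,
\[
\mu_{\mathcal P}(B)\ll 2^{-dL+o(L)},\qquad \int_{|\xi|\le2^{-K}}|\hat\mu_J|^{2-2/R}\ll2^{-dK'+o(L)}.
\]
\end{lma}

\begin{proof}
It is enough to prove the first bound for $J^c$. Let $F_i\subset[0,1]$ consist of the numbers whose base $g_i$ digits vanish on some residue class mod $R$ and lie in $D_i$ elsewhere. These sets are closed and $\times g_i$ invariant, with total dimension $s'=(1-1/R)\sum s_i\ge d$. We have $\#A_{J^c}\asymp2^{s'L}$.

Suppose that the bound fails. Then there are $\alpha'>\alpha>s'-d$ with $\alpha<1$, and examples with $L\to\infty$ in which at least $2^{\alpha'L}$ points $z\in A_{J^c}$ have $\pi z\in B$. Let $\nu$ be the law of $z_r$ for a uniformly chosen such point. An interval of length $2^K$ has mass $O(2^{-\alpha'L})$. Among intervals of length at least $2^K$, choose $U$ to maximise $\nu(U)|U|^{-\alpha}$. Comparison with the whole support gives $|U|\ll2^{K'}$ and $|U|2^{-K}\to\infty$.

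Restrict $\nu$ to $U$, normalise it, and rescale $U$ to $[0,1]$. Any weak limit gives mass $O(t^\alpha)$ to intervals of length $t$. It is supported on a set $\bigcap_i(u_i(F_i+\Z)+v_i)$ with $u_i\asymp1$. This contradicts Theorem \ref{CS}.

By Plancherel's theorem, the first bound gives $\int_{|\xi|\le2^{-K}}|\hat\mu_{J^c}|^2\ll2^{-dK'+o(L)}$. The second bound follows from H\"older's inequality and the identity
\begin{equation}\label{holder}
|\hat\mu_J|^{2-2/R}=\prod_{c \bmod R}|\hat\mu_{J^c}|^{2/R}.\qedhere
\end{equation}
\end{proof}

A \emph{random point of a slice} is a random $z\in A_{[K_0,T)}$ such that $|z_i-z_r-v_i|\le2^{K_0}$ for all $i$, where the $v_i$ are fixed real numbers and $v_r=0$. We denote its digits by $a_p$. For $K_0\le K\le T$, let $\mathcal I_K$ be the interval of the grid $2^K\Z$ which contains $z_r$. For $K<K'$ in this range, put
\[
\loss(K,K')=h(K'-K)-H(\mathcal I_K\mid\mathcal I_{K'}).
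\]

\begin{lma}\label{MARG}
With $L=K'-K$ we have
\[
\sum_{p\in[K,K')}\big(\log\#D_p-H(a_p\mid\mathcal I_{K'})\big)\le R\loss(K,K')+o(L)+O(1).
\]
\end{lma}

\begin{proof}
Given $\mathcal I_{K'}$, there are $O(1)$ possibilities for the digits of level at least $K'$. So the digits in $[K,K')$ determine $\mathcal I_K$ up to $O(1)$ possibilities. Prescribe the digits of class $c$ in $[K,K')$. The other digits in $[K,K')$ then form a point whose image under $\pi$ lies in $O(1)$ balls of radius $2^K$. By Lemma \ref{TUBE},
\[
H(\mathcal I_K\mid\mathcal I_{K'})\le hL+o(L)+O(1)-\sum_{p\text{ of class }c}\big(\log\#D_p-H(a_p\mid\mathcal I_{K'})\big).
\]
Now sum over $c$.
\end{proof}

\section{Windows, frequencies and separation}\label{WIN}
A \emph{window} is a run of positions $w=\{(i,j):j_0\le j<j_1\}$. We put $B_w=g_i^{j_1-j_0}$ and $\theta_w=g_i^{-j_1}$. A \emph{system} $\W$ is a finite family of disjoint windows, and $|\W|=\sum\log B_w$ is its total length. For $x\in\R$, let
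\[
\Psi_\W(x)=\big(\lfloor B_w\theta_wx\rfloor \bmod B_w\big)_{w\in\W}
\]
be the list of digits of $x$ in these windows. In this section and the next, implied constants may also depend on the number of windows.

There is at most one carry into each window. Hence $\Psi_\W(x+y)-\Psi_\W(x)-\Psi_\W(y)$ takes $O(1)$ values, and in entropy calculations we may treat $\Psi_\W$ as a homomorphism at a cost of $O(1)$. Let $U_K$ be uniform on $[0,2^K)$ and put
\[
\phi(\W,K)=H(\Psi_\W(U_K)).
\]
If $K<K'$ and $U_K,U_{K'}$ are independent, then $U_K+U_{K'}$ reduced mod $2^{K'}$ is uniform. Therefore
\begin{equation}\label{incr}
\phi(\W,K')-\phi(\W,K)=I\big(\Psi_\W(U_K+U_{K'});U_{K'}\big)+O(1).
\end{equation}
In particular, up to $O(1)$, the increments of $\phi$ can only grow when $\W$ grows.

A \emph{frequency} of $\W$ is an integer vector $(b_w)$ with $|b_w|\le B_w/4$. Its \emph{value} is $\sum b_w\theta_w$ and its \emph{size} is $\max|b_w\theta_w|$. Let $\mathcal N(\W,K)$ be the number of frequencies whose value lies in $[-2^{-K},2^{-K}]$.

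\begin{lma}\label{GEO}
We have $\phi(\W,K)=|\W|-\log\mathcal N(\W,K)+O(1)$. As a function of $K$, this is within $O(1)$ of a continuous function with $O(1)$ linear pieces, each of slope $0$ or $1$.
\end{lma}

\begin{proof}
Let $\mathcal B=\{|x|\le2^K:\|\theta_wx\|\le1/B_w\text{ for all }w\}$. By taking differences, we see that changing the defining bounds by constant factors changes $|\mathcal B|$ and $\mathcal N$ by constant factors. Replace each condition defining $\mathcal B$ by a triangle function and expand in Fourier series. The coefficients are non-negative and decay quadratically in each variable. We obtain $|\mathcal B|\asymp2^{K-|\W|}\mathcal N(\W,K)$.

Each fibre of $\Psi_\W$ in $[0,2^K)$ lies in a translate of $\mathcal B$. Conversely, the translates of $\mathcal B$ by one point from each fibre have bounded overlap, so there are $O(2^K/|\mathcal B|)$ fibres. This proves the formula.

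The number $\mathcal N$ counts the integer points in the intersection of a box with a slab of width $2^{1-K}$. The linear span $V$ of these points decreases with $K$, so it changes $O(1)$ times. While $V$ is constant, Minkowski's second theorem shows that $\mathcal N$ is comparable to the volume of the section by $V$, divided by the covolume of the lattice of integer points of $V$. This quotient is comparable to $c_V\min\{1,c'_V2^{-K}\}$, where $c_V$ and $c'_V\le\infty$ do not depend on $K$. Finally, $\log\mathcal N$ jumps by $O(1)$ when $V$ changes.
\end{proof}

\begin{defn}\label{SEP}
An interval of levels $[a,b)$ is $(\delta,m)$-separated if the following holds for each system $\W$ of at most $m$ windows in $[a,b)$. Suppose that a non-zero frequency has size $2^{-K'}$ and value in $[-2^{-K},2^{-K}]$, where $K\le b$ and $K-K'\ge(b-a)/m$. Then the positions of $\W$ with level at least $K'$ have total length at least $\delta(K-K')$.
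\end{defn}

We use the following consequence of the subspace theorem \cite{Ev}. Fix a finite set of primes, an integer $m$ and $\epsilon>0$. Let $x_j=b_jy_j$, $j\le m$, where $b_j,y_j$ are integers and $y_j$ is composed of the given primes. If no non-empty subsum of the $x_j$ vanishes, then
\begin{equation}\label{Ev}
\Big|\sum_j x_j\Big|\prod_j|b_j|\gg_{m,\epsilon}\max_j|x_j|^{1-\epsilon}.
\end{equation}

\begin{lma}\label{EVSEP}
For each $m$ and all large $n$, every subinterval of $[0,n)$ of length at least $n/m$ is $(1/2,m)$-separated.
\end{lma}

\begin{proof}
Consider the non-zero terms $b_w\theta_w$ of a frequency. Since $|b_w|\le B_w/4$, a subsum within one base is comparable to its largest term and has absolute value at most $1/2$. So it is not an integer. As the bases are coprime, no subsum of the terms vanishes. After clearing denominators, \eqref{Ev} gives $K-K'\le\sum\log|b_w|+o(n)$. Since $|b_w\theta_w|\le2^{-K'}$, the last sum is at most the length of $\W$ above level $K'$, plus $O(1)$.
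\end{proof}

\section{Freezing digits at random}\label{ERA}
In this section $D_i$ is $(\eta_i,\beta)$-contracting, $\eta=\sum\eta_i<1$ and $h>0$. We put
\[
C_0=4r^2/(1-\eta).
\]
The measure $\mu_{[K,T)}$ has no digits below level $K$. The next theorem says that it is nevertheless spread out at the finer scale $2^{K-k}$.

\begin{thm}\label{SR}
There is $q\ge2$, depending only on the bases, the digit sets and the $\eta_i$, with the following property. For all $\delta,\epsilon\in(0,1)$ there is $m$ such that the following holds. Suppose that
\[
n=T-K\ge m,\qquad 0\le k\le\min\{K,\delta n/C_0\},
\]
and that $[K-k,T)$ is $(\delta,m)$-separated. Let $E\subset\R^d$ lie in a ball of radius $2^K$ and be covered by $\rho2^{dk}$ cubes of side $2^{K-k}$. Then
\[
\mu_{[K,T)}(E)\le2^{-dn+\epsilon n}\big(2^{C_0\beta k}\rho\big)^{1/q}.
\]
\end{thm}

\subsection{The comparison inequality}
Choose $0<\epsilon_0\le1$ so small that the numbers $\eta_i'=(1+\epsilon_0)\eta_i$ have sum $\eta'\le(1+\eta)/2$. In this subsection we list the bases so that $\eta'_1\ge\dots\ge\eta_r'$. Let $\iota$ be a random element of $\{0,\dots,r\}$ with $\mathbb P(\iota\ge i)=\eta_i'$. Then $\E\iota=\eta'$.

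Fix a random point $z$ of a slice. Let $X_K$ be a point chosen uniformly in $\mathcal I_K$, and put
\[
\Delta(\W,K)=|\W|-H(\Psi_\W(X_K)).
\]

\begin{lma}\label{COMP}
Let $K<K'$ and $L=K'-K$, and let $\W$ be a system lying below level $K$. Let $\W^i$ be $\W$ together with the windows $[K,K')$ in the first $i$ bases. There is a constant $q\ge2$ such that the following hold, up to additive errors $o(L)+O(1)$.
\begin{enumerate}
\item $\Delta(\W,K)\le|\W|-\phi(\W,K)$.
\item $\Delta(\W,K)\le\Delta(\W,K')+\phi(\W,K')-\phi(\W,K)$.
\item $\Delta(\W,K)\le\E\,\Delta(\W^\iota,K')+q\loss(K,K')+2r\beta L$.
\end{enumerate}
\end{lma}

\begin{proof}
For (1), condition on $\mathcal I_K$. For (2), apply \eqref{KV} to the images under $\Psi_\W$ of the left endpoint of $\mathcal I_K$, of $U_K$ and of $U_{K'}$. The sum of these three variables, reduced mod $2^{K'}$ into $\mathcal I_{K'}$, has the law of $X_{K'}$.

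For (3), choose $X=X_K$ and $X'=X_{K'}$ independently given $z$. Put
\[
w=X-X',\qquad Y=\Psi_\W(X').
\]
Let $P_i$ be the block of base $g_i$ digits of $X'+v_i$ with levels in $[K,K')$, and let $P=(P_i)_i$. We have
\begin{equation}\label{c1}
H(\Psi_\W(X))\ge H(Y\mid w)-O(1)=H(Y)-I(Y,P;w)+I(P;w\mid Y)-O(1).
\end{equation}
Since $Y$ and $P$ are functions of $X'$, and $|w|\ll2^{K'}$,
\begin{equation}\label{c2}
I(Y,P;w)\le\mathsf h(w)-\mathsf h(X\mid X')\le(1-h)L+\loss(K,K')+O(1).
\end{equation}

We now bound $I(P;w\mid Y)$ from below. Let $Q_i$ be the block of digits of $z_i$ in $[K,K')$ minus $P_i$, computed in the cyclic group of this window. As $z_i-(X'+v_i)=w+O(2^K)$, the variable $w$ determines $Q=(Q_i)_i$ up to $O(1)$ possibilities. Order the positions base by base, and upwards within each base. Write $P_p$ for the individual digits of $P$, and put $\mathcal F_p=(Y,P_{<p})$. In the addition $P_i+Q_i$, the carry into $p$ is determined by $Q$ and $P_{<p}$. Hence so is $a_p-P_p \bmod g_p$. The chain rule gives
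\begin{align*}
I(P;w\mid Y)+O(1)&\ge\sum_pI(P_p;a_p-P_p\mid\mathcal F_p)\\
&\ge\sum_p\big(\log g_p-\log\#D_p-\Def(a_p-P_p\mid\mathcal F_p)\big).
\end{align*}

The law of $a_p$ given $X'$ is its law given $\mathcal I_{K'}$. Compare $a_p$ with an independent uniform element of $D_p$. For $p=(i,j)$, Definition \ref{contr}, \eqref{stab} and Pinsker's inequality give
\[
\Def(a_p-P_p\mid\mathcal F_p)\le\eta_i'\Def(P_p\mid\mathcal F_p)+2\beta\log g_p+C\big(\log\#D_p-H(a_p\mid\mathcal I_{K'})\big),
\]
where $C$ does not depend on $\W$. The sum of $\Def(P_p\mid\mathcal F_p)$ over the positions of the $i$th base is $\Delta(\W^i,K')-\Delta(\W^{i-1},K')+O(1)$. Also $\sum_p(\log g_p-\log\#D_p)=(1-h)L+O(1)$, which cancels the main term of \eqref{c2}. By \eqref{c1} and Lemma \ref{MARG}, up to the permitted errors,
\begin{multline*}
\Delta(\W,K)\le\Delta(\W,K')+\sum_i\eta_i'\big(\Delta(\W^i,K')-\Delta(\W^{i-1},K')\big)\\+(1+CR)\loss(K,K')+2r\beta L.
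\end{multline*}
Summation by parts gives (3).
\end{proof}

\subsection{The branching process}

\begin{proof}[Proof of Theorem \ref{SR}]
Let $q$ be as in Lemma \ref{COMP}. Suppose that for some $\delta,\epsilon$ there is a counterexample for every $m$. In each of them, let $z$ be uniform on the points of $A_{[K,T)}$ with $\pi z\in E$. This is a random point of a slice, and
\[
\mu_{[K,T)}(E)\asymp2^{-dn-\loss(K,T)}.
\]
Let $\W_0$ consist of the windows $[K-k,K)$ in all bases. The digits of $X_K$ in the $i$th window are those of $X_K-z_i=(X_K-z_r)-(z_i-z_r)$. So $\Psi_{\W_0}(X_K)$ takes $O(2^k\rho2^{dk})$ values, and $\Delta(\W_0,K)\ge\log(1/\rho)-O(1)$. We therefore reach a contradiction if we show that
\begin{equation}\label{goal}
\Delta(\W_0,K)\le q\loss(K,T)+C_0\beta k+o(n).
\end{equation}

\emph{Passing to a limit.} Let the \emph{time} $t$ stand for the level $K+tn$. Divide all lengths and entropies by $n$ and take limits along a non-principal ultrafilter, keeping the same notation. Put $\kappa=\lim k/n\le\delta/C_0$. For systems with finitely many windows, Lemma \ref{COMP} now holds without error terms. The loss is additive, and it is non-negative by Lemma \ref{MARG}.

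By Lemma \ref{GEO}, $\phi(\W,\cdot)$ has finitely many linear pieces, with slopes $0$ and $1$. We say that $\W$ is \emph{active} where the slope is $1$. By \eqref{incr}, a system containing an active system is active. Windows above time $t$ do not affect $\phi(\W,t)$. We shall also use the following fact.

\begin{itemize}
\item[$(*)$] If $\W$ lies below time $t\le1$ and $\phi(\W,t)<|\W|$, then there is $t'<t$ such that the part of $\W$ in $[t',t]$ has length at least $\delta(t-t')$.
\end{itemize}
Indeed, by Lemma \ref{GEO} there are exponentially many frequencies with absolute value at most $2^{-K-tn}$. Only $O(2^{r\gamma n})$ frequencies have size at most $2^{-K-(t-\gamma)n}$. So for small $\gamma>0$, Definition \ref{SEP} applies to one of them.

\emph{The process.} Fix a large integer $G$ and a small $\tau>0$. We let $t$ run from $0$ to $1$ in steps, and we maintain systems $\W_0\subset\W_1\subset\dots\subset\W_G$, all initially equal to $\W_0$. At time $t$, let $j$ be the least index such that $\W_j$ is active just after $t$. We call $j$ the \emph{generation} of the step. If there is no such index, the step is \emph{idle}. The step ends at the first time $t'>t$ which is $1$, a multiple of $\tau$, or a break point of one of $\phi(\W_0,\cdot),\dots,\phi(\W_j,\cdot)$. For an idle step we take $j=G$ in this rule.

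If the generation is $j<G$, we draw a fresh copy of $\iota$ and add the windows $[t,t')$ in the first $\iota$ bases to $\W_{j+1},\dots,\W_G$. In the other steps nothing is added.

There are finitely many steps of generation $0$. Between them $\W_1$ is fixed, so there are finitely many steps of generation $1$, and so on. By K\"onig's lemma the process has finitely many possible runs.

Let $T_j$ be the total duration of the steps of generation $j$. Apply Lemma \ref{COMP} to $\W_G$, using (3) in steps of generation less than $G$ and (2) in the other steps. From now on $\W_j$ denotes the final state of the $j$th system. We obtain
\begin{equation}\label{mart}
\Delta(\W_0,0)\le q\loss(0,1)+\E\Big[\Delta(\W_G,1)+T_G+2r\beta\sum_{j<G}T_j\Big].
\end{equation}
The $j$th system is active exactly in the steps of generation at most $j$. Hence $T_0\le|\W_0|=r\kappa$, and for $j\ge1$,
\[
T_j=\phi(\W_j,1)-\phi(\W_{j-1},1)\le|\W_j|-|\W_{j-1}|.
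\]
The right hand side is the length added in steps of generation $j-1$, so it has mean $\eta'\E T_{j-1}$. Thus $\E T_j\le(\eta')^jr\kappa$. In particular, the last term of \eqref{mart} is at most $C_0\beta\kappa$.

\emph{Extinction.} Let $\Sigma$ be the sum of $(\iota-\eta')(t'-t)$ over the steps in which $\iota$ is drawn. This is a martingale, and $\E\Sigma^2\le r^2\tau$. Since $\sum_jT_j\le|\W_G|$, we have
\[
(1-\eta')|\W_G|\le r\kappa+\Sigma\le(1-\eta')\delta/2+\Sigma.
\]
So $\mathbb P(|\W_G|\ge\delta)=O_\delta(\tau)$, uniformly in $G$.

Suppose that $|\W_G|<\delta$, and let $\W(t)$ be the part of $\W_G$ below time $t$. The function $|\W(t)|-\delta t$ is non-negative for $t\le0$ and negative at $t=1$. Let $t^*>0$ be the first point where it attains its minimum over $t\le1$. By $(*)$, we have $\phi(\W(t^*),t^*)=|\W(t^*)|$. The same equality then holds for every subsystem of $\W(t^*)$, so no such subsystem is active after $t^*$. Therefore every step ending after $t^*$ is idle, and $\W_G=\W(t^*)$. By Lemma \ref{COMP}(1), $\Delta(\W_G,1)=0$.

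In every case $\Delta(\W_G,1)\le2r$. Letting $\tau\to0$ and $G\to\infty$ in \eqref{mart}, we obtain \eqref{goal} along the ultrafilter. This is the required contradiction.
\end{proof}

\section{Adding noise and removing it}\label{NOISE}
Theorem \ref{MAIN} would be easy if $\mu_N$ were convolved with two further copies of itself. We insert these copies and then remove them, one block at a time, by analytic continuation. The argument is a form of Stein's complex interpolation.

\begin{proof}[Proof of Theorem \ref{MAIN}]
Here $\beta=0$ and $h\ge1-\eta>0$. Let $n=\log N$ and $k=\kappa n$, and put $K_b=bk$ and $J_b=[K_{b-1},K_b)$. Let $M$ be the largest integer with $n-K_M\ge2C_0k$. We fix $\kappa>0$ so small that $M\ge1$ and $d(n-K_M)\le\epsilon n/2$. By Lemma \ref{EVSEP}, Theorem \ref{SR} applies with $\delta=1/2$, $T=n$ and $K=K_b$ for each $1\le b\le M$, with an error factor $N^{o(1)}$.

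Write $\mu_p=\mu_{\{p\}}$. For $z\in\mathbb C$, let $\tau_{b,z}$ be the convolution over $p\in J_b$ of the measures $(1-z)\delta_0+z\mu_p*\tilde\mu_p$. It is a probability measure when $z\in[0,1]$. Since $\delta_0\le g_p\,\mu_p*\tilde\mu_p$, for $z_1,\dots,z_b\in[1-\lambda,1]$ we have
\begin{equation}\label{dom}
\tau_{1,z_1}*\dots*\tau_{b,z_b}\le N^{C\lambda}\mu_{[0,K_b)}*\tilde\mu_{[0,K_b)}.
\end{equation}
Fix $v\in\Z^d$ and consider the polynomial
\[
F(z_1,\dots,z_M)=N^d(\mu_N*\sigma*\tau_{1,z_1}*\dots*\tau_{M,z_M})(v).
\]
Suppose that all $z_b\in[1-\lambda,1]$. The Fourier transform of the left side of \eqref{dom} is non-negative, so its $L^1$ norm is the mass at $0$. By Lemma \ref{TUBE} and the hypothesis on $\sigma$,
\begin{equation}\label{start}
|F(z_1,\dots,z_M)|\le N^{d-\epsilon+C\lambda+o(1)}2^{-dK_M}\le N^{-\epsilon/2+C\lambda+o(1)}.
\end{equation}

We claim that there is a convex open set $\Omega'\supset[0,1]$ in $\mathbb C$, independent of $N$ and $\lambda$, such that
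\begin{equation}\label{claim}
|F(z_1,\dots,z_{b-1},z,0,\dots,0)|\le N^{C\lambda+o(1)}
\end{equation}
for $z\in\Omega'$ and $z_1,\dots,z_{b-1}\in[1-\lambda,1]$. Write $\tau=\tau_{1,z_1}*\dots*\tau_{b-1,z_{b-1}}$ and
\[
H_z=\tau*\mu_{J_b}*\tau_{b,z},\qquad G_z=\mu_{[0,K_{b-1})}*H_z.
\]
These are supported in a ball of radius $O(2^{K_b})$. Divide this ball into $O(2^{dk})$ cubes $Q$ of side $2^{K_{b-1}}$, and put $f_z(Q)=2^{dK_b}\max_Q|G_z|$. For $z\in[0,1]$, Lemma \ref{TUBE} gives $f_z(Q)\le N^{o(1)}$.

Let $\Omega$ be the $1/(2R)$-neighbourhood of $[0,1]$. For $z\in\overline\Omega$ and $0\le y\le1$ we have $y|1-z+zy|^2\le y^{1-1/R}$. Apply this with $y=|\hat\mu_p|^2$, and then use \eqref{holder}, \eqref{dom} and Lemma \ref{TUBE}. We find that
\[
\|H_z\|_2^2\le\int\hat\tau\,|\hat\mu_{J_b}|^{2-2/R}\le\max_c\,(\tau*\mu_{J_b^c}*\tilde\mu_{J_b^c})(0)\le2^{-dK_b}N^{C\lambda+o(1)}.
\]
The measure $\mu_{[0,K_{b-1})}$ is supported in a ball of radius $O(2^{K_{b-1}})$. So the Cauchy--Schwarz inequality gives
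\[
\sum_Qf_z(Q)^2\ll2^{2dK_b}\|\mu_{[0,K_{b-1})}\|_2^2\|H_z\|_2^2\le2^{dk}N^{C\lambda+o(1)}.
\]

Fix a family $\mathcal E$ of $\rho2^{dk}$ cubes. The function $2^{-dk}\sum_{Q\in\mathcal E}f_z(Q)$ has subharmonic logarithm. Up to a factor $N^{C\lambda+o(1)}$, it is at most $\rho$ on $[0,1]$ and at most $\rho^{1/2}$ on $\partial\Omega$. Choose $\Omega'$ so that the harmonic measure of $\partial\Omega$ in $\Omega\setminus[0,1]$ is at most $2/q$ on $\Omega'$. By the two constants theorem, the function is at most $\rho^{1-1/q}N^{C\lambda+o(1)}$ on $\Omega'$.

Now fix $z\in\Omega'$ and $y\ge1$, and take $\mathcal E=\{Q:f_z(Q)\ge y\}$. We obtain $y\rho^{1/q}\le N^{C\lambda+o(1)}$. Apply Theorem \ref{SR} to the translates of $-\bigcup\mathcal E$, and sum over the $O(n)$ relevant dyadic values of $y$. The cubes with $f_z(Q)<1$ are handled by Lemma \ref{TUBE}. The result is
\[
\|G_z*\mu_{[K_b,n)}\|_\infty\le N^{-d+C\lambda+o(1)}.
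\]
Since $\sum|\sigma|\le1$, this proves \eqref{claim}.

Finally, we show by downward induction on $b$ that there are $c_b,\lambda_b>0$ such that, for large $N$,
\[
|F(z_1,\dots,z_b,0,\dots,0)|\le N^{-c_b}\quad\text{whenever }z_1,\dots,z_b\in[1-\lambda_b,1].
\]
For $b=M$ this is \eqref{start}. Assume it for $b$, and take $z_1,\dots,z_{b-1}\in[1-\lambda,1]$ with $\lambda\le\lambda_b$. Let $\omega>0$ be the harmonic measure of $[1-\lambda_b,1]$ in $\Omega'\setminus[1-\lambda_b,1]$, seen from $0$. By \eqref{claim} and the two constants theorem,
\[
|F(z_1,\dots,z_{b-1},0,\dots,0)|\le N^{-\omega c_b+C\lambda+o(1)}.
\]
A small enough $\lambda=\lambda_{b-1}$ completes the step. The case $b=0$ is the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{BASIS}]
By Section \ref{CONST}, Theorem \ref{MAIN} applies to the digits $\{0,1\}$ in bases $3$ and $4$, with $\eta<0.37+0.5$. Let $v$ be a large integer and $N=v/10$. The set $A_2(N)$ is symmetric, so the law $\nu$ of $z_1+z_2$ is a translate of $\mu_N$. It is supported in $[0,v/3]$.

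Let $\sigma_1$ give mass $\alpha m^{\alpha-1}/v$ to each $\lfloor m^\alpha\rfloor\le v$, and let $\sigma_2$ be uniform on $\{1,\dots,v\}$. The standard van der Corput estimates for $\lfloor m^\alpha\rfloor$, see \cite{De}, give $\sup|\hat\sigma_1-\hat\sigma_2|\ll v^{-\epsilon}$ for some $\epsilon=\epsilon(\alpha)>0$. Hence
\[
\nu*\sigma_1(v)=\nu*\sigma_2(v)+O(v^{-1-c})=v^{-1}+O(v^{-1-c})>0.\qedhere
\]
\end{proof}

\section{Contraction constants}\label{CONST}
Gu and Polyanskiy \cite{GP} computed the contraction coefficient of the colouring channel. In our language, a set omitting one digit in base $g\ge3$ is $\eta$-contracting with $\eta=1-\log(g-1)/\log g$. For $g=3$ this is less than $0.36908$.

For other sets we use the dual form of the inequality \cite{AG}. Let $a$ have law $\nu$ on $\Z/g\Z$. Then $\Def(X+a)\le\eta\Def(X)$ for all independent $X$, provided that
\begin{equation}\label{dual}
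\sum_{x}\prod_{j}f_{x+j}^{\nu(j)/\eta}\le g\qquad\text{for all $f\ge0$ on $\Z/g\Z$ with mean $1$.}
\end{equation}
To see this, let $f$ be the density of $X+a$ and apply the Gibbs variational inequality to $X$. For the digits $\{0,1\}$ in base $4$ and $\eta=1/2$, the left side of \eqref{dual} is $(f_0+f_2)(f_1+f_3)\le4$.

\begin{lma}\label{five}
The set $\{0,1,2\}$ in base $5$ is $18/55$-contracting.
\end{lma}

\begin{proof}
Put $P_x=f_xf_{x+1}f_{x+2}$ and let $\bar f$ be the mean of $f$. We must show that $5\bar f^{55/18}-\sum P_x^{55/54}\ge0$. This is homogeneous, so in each computation we may take $\bar f=1$. If $f_4=0$, then $\sum P_x=f_1f_2(f_0+f_3)\le(5/3)^3$, and $(5/3)^{55/18}<5$. It remains to show that the expression does not decrease when a positive constant is added to $f$. That is, we need
\[
\sum_xP_x^{1/54}Q_x\le5,\qquad\text{where } Q_x=(f_xf_{x+1}+f_{x+1}f_{x+2}+f_xf_{x+2})/3.
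\]
Let $1+u_x$ and $2v_x$ be the mean and the variance of $f_x,f_{x+1},f_{x+2}$. Then $-1\le u_x\le2/3$, $Q_x=(1+u_x)^2-v_x$ and $P_x^{1/54}\le1+u_x/18$. Put $A=\sum(f_x-1)^2$ and $B=\sum u_x^2$, so that $\sum v_x=(A-B)/2$. Then
\[
\sum_xQ_x\Big(1+\frac{u_x}{18}\Big)\le5-\frac{A-3B}2+\frac1{18}\Big(\frac{8B}3+\frac{A-B}2\Big).
\]
This is at most $5$ if $B\le51A/175$. By Parseval's identity, $B\le\frac19(1+2\cos\frac{2\pi}5)^2A\le0.291A$, which is enough.
\end{proof}

In base $7$ the uniform law on $\{0,1,2,3\}$ is not quite good enough, so we give the outer digits more weight.

\begin{lma}\label{seven}
The law $\nu=(\frac{10}{33},\frac{13}{66},\frac{13}{66},\frac{10}{33})$ on $\{0,1,2,3\}\subset\Z/7\Z$ satisfies \eqref{dual} with $\eta=10/33$.
\end{lma}

\begin{proof}
The exponents are $1,0.65,0.65,1$. By the arithmetic-geometric mean inequality, it is enough to show that
\[
\Phi(f)=\sum_xf_xf_{x+3}\big(0.35(f_{x+1}+f_{x+2})+0.3f_{x+1}f_{x+2}\big)\le7.
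\]
Let $f$ maximise $\Phi$ among non-negative vectors with sum $7$.

\emph{Case 1: all $f_x$ are positive.} Then all partial derivatives $\partial_x\Phi$ are equal. Since $\sum f_x\partial_x\Phi\ge3\Phi$ and $f_x\partial_x\Phi\le\Phi$, we have $f_x\le7/3$. Write $f_x=1+\sum_{k\ne0}z_ke^{2\pi ikx/7}$. It follows that $|z_k|\le\frac13(1+2\cos\frac{2\pi}7)<\frac34$. Put $A=|z_1|$, $B=|z_2|$ and $C=|z_3|$. We have $\Phi=7-q_2+q_3+q_4$, where $q_j$ is homogeneous of degree $j$ in $z$ and
\begin{align*}
q_2&=-14\sum_{k=1}^3\big(1.6\cos\tfrac{2\pi k}7+1.3\cos\tfrac{4\pi k}7+\cos\tfrac{6\pi k}7\big)|z_k|^2,\\
q_3&=14\operatorname{Re}\Big(2.65z_1z_2z_4+\sum_{k=1}^3\big(1.2\cos\tfrac{6\pi k}7-0.05\big)z_k^2z_{-2k}\Big).
\end{align*}
Thus $2q_2/14\ge0.385A^2+1.807B^2+1.707C^2$, while
\begin{align*}
q_3/14&\le2.65ABC+1.132A^2B+0.699B^2C+0.318C^2A\\
&\le0.85AB+2.52BC+0.24C^2\le0.385A^2+1.8B^2+1.44C^2.
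\end{align*}
So $q_3\le2q_2$. The radial derivative $-2q_2+3q_3+4q_4$ vanishes at $f$. Therefore $\Phi=7-q_2/2+q_3/4\le7$.

\emph{Case 2: some entry vanishes,} say $f_6=0$. Let
\[
\omega(w)=(3.5-w)^2(0.7w+0.3w^2),\qquad\text{so that}\quad\omega'(w)=(3.5-w)(2.45-1.2w^2).
\]
Then $\omega<6.92$ on $[0,3.5]$, and $\omega$ increases on $[0,1.4]$. A vector supported on four consecutive points, whose two middle entries have mean $w'$, has $\Phi\le\omega(w')$.

Put $x=f_0+f_4$, $y=f_1+f_5$, $w=(f_2+f_3)/2$ and $s=x+y=7-2w$. We may assume that $s>0$. Write $f_0=\lambda x$ and $f_5=\lambda'y$. For fixed $x,y,f_2,f_3$, the quantity
\[
\Phi-0.35f_0f_5(f_1+f_4)=0.35\big(f_1f_3x+f_2f_4y+f_2f_3(f_0+f_5)\big)+0.3f_2f_3(xy-f_0f_5)
\]
is affine in each of $\lambda,\lambda'\in[0,1]$. At the corner $(1,1)$ it is at most $V=0.35sw^2$. The other three corners are vectors supported on four consecutive points. At $(0,0)$ we have $w'=w$. The value at $(1,0)$ exceeds the value at $(0,0)$ by $0.35xf_2(f_3-y)$, and if this is positive then $w'<w$. The corner $(0,1)$ is symmetric. So these three values are at most $W$, where $W=\omega(w)$ if $w\le1.35$ and $W=6.92$ otherwise. In both cases $W\ge V$.

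Let $t^2=f_0f_5$. Then $\lambda\lambda'\ge4t^2/s^2$ and $f_1+f_4\le s-2t$. With $\Gamma=0.35s-4(W-V)/s^2$, we obtain
\[
\Phi\le W+t^2(\Gamma-0.7t)\le W+0.303\max\{\Gamma,0\}^3.
\]
If $w>1.35$, then $s<4.3$. Here $\Gamma=0.7s-4.9+17.15/s-27.68/s^2$ increases with $s$, so $\Gamma<0.61$ and $\Phi<7$. If $w\le1.35$, then $\Gamma\le2.45-1.36w$. On $[0,1.35]$ we have
\[
2.45-1.2w^2\ge1.24(2.45-1.36w)^2/(3.5-w),
\]
since the left side is concave, the right side is convex, and the inequality holds at both endpoints. So $\omega(w)+0.303(2.45-1.36w)^3$ is increasing there. Its value at $1.35$ is less than $6.97$.
\end{proof}

We turn the weights into a digit set. Let $t$ be a multiple of $33$. Let $D(t)$ be the set of digits in base $7^t$ whose $t$ digits in base $7$ lie in $\{0,1,2,3\}$, with exactly $13t/33$ of them in $\{1,2\}$. The uniform law on $D(t)$ is $\nu^{\otimes t}$ conditioned on an event of probability at least $1/(t+1)$. Each of its base $7$ digits has law $\nu$, and $\log\#D(t)\ge tH(\nu)-\log(t+1)$.

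\begin{lma}\label{block}
The set $D(t)$ is $(10/33,\beta)$-contracting with $\beta=\log(t+1)/(t\log7)$.
\end{lma}

\begin{proof}
Let $X_j$ and $a_j$ be the base $7$ digits of $X$ and $a$. As in Lemma \ref{COMP}, $X_j+a_j \bmod 7$ is determined by $X+a$ and $X_{<j}$. By Lemma \ref{seven},
\begin{align*}
H(X+a)=H(a)+I(X;X+a)&\ge H(a)+\sum_jI(X_j;X_j+a_j\mid X_{<j})\\
&\ge H(a)+t\log7-tH(\nu)-\tfrac{10}{33}\Def(X).\qedhere
\end{align*}
\end{proof}

The three constants which we need satisfy
\begin{equation}\label{sum}
0.36908+\tfrac{18}{55}+\tfrac{10}{33}<0.9994.
\end{equation}

\section{Graham's problem}\label{GRA}
In this section $r=3$ and $(p_1,p_2,p_3)=(3,5,7)$, and we assume the hypotheses of Theorem \ref{COND}.

\subsection{Resonant levels are rare}
Let $\Lambda_i(m)$ be the set of real numbers congruent mod $1$ to a sum of at most $m$ terms $\pm p_i^j$. Given $\delta_0>0$ and a positive integer $\ell$, let $\mathcal R_\ell$ be the set of integers $a\ge0$ for which there are $\xi_i\in\Lambda_i(\delta_0\ell)$ with
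\[
2^{-a-1}\le\max_i\|\xi_i\|\le2^{-a},\qquad\|\xi_1+\xi_2+\xi_3\|\le2^{-a-\ell}.
\]

\begin{lma}\label{RARE}
There are $\delta_0,c_0\in(0,1)$ such that $\#(\mathcal R_\ell\cap[0,X])\le2^{-c_0\ell}X$ for all large $\ell$ and all $X\ge1$.
\end{lma}

\begin{proof}
Let $T=\lfloor2^{\epsilon_1\ell}\rfloor$, where $\epsilon_1>0$ is small. If $\delta_0$ is small, Conjecture \ref{SPARSE} shows that $\mathcal R_\ell\cap[0,T^4]$ is empty. So we may take $X\ge T^4$.

Let $a\in\mathcal R_\ell$, and reduce each $\xi_i$ mod $1$ to $[-1/2,1/2]$. The numbers $b_i=p_i^{\lfloor a/\log p_i\rfloor}\xi_i$ lie in $\Lambda_i(\delta_0\ell)$. They satisfy $\max|b_i|\asymp1$ and
\begin{equation}\label{res}
\Big|\sum_ib_ip_i^{\{a/\log p_i\}}\Big|\ll2^{-\ell}.
\end{equation}
If $\delta_0$ is small in terms of $\epsilon_1$, there are at most $T^{1/2}$ possible vectors $(b_i)$ to precision $2^{-\ell}$. Fix one of them.

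By Dirichlet's theorem there is an integer $1\le\tau\le T^3$ with $\|\tau/\log p_i\|\le1/T$ for all $i$. Write $\tau=k_i\log p_i+\lambda_i$, with $k_i\in\Z$ and $|\lambda_i|\ll1/T$. By Baker's theorem \cite{Ba}, $|\lambda_i-\lambda_{i'}|\ge T^{-C}$ for $i\ne i'$. A progression $a+j\tau$, $0\le j<T$, splits into $O(1)$ pieces on which the sum in \eqref{res} has the form $\sum b_i'2^{j\lambda_i}$ with $\max|b_i'|\asymp1$.

Suppose that \eqref{res} holds at four points of one piece, and say that $|b_1'|$ is the largest coefficient. Divide by $2^{j\lambda_3}$ and apply the mean value theorem to the first two points and to the last two points. This removes the third term. Then remove the second term in the same way. We get $|\lambda_1-\lambda_2||\lambda_1-\lambda_3|\ll2^{-\ell}$, which is false for small $\epsilon_1$. So each progression contains $O(1)$ solutions of \eqref{res}, and $\#(\mathcal R_\ell\cap[0,X])\ll T^{-1/2}X$.
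\end{proof}

\subsection{Counting along the diagonal}

\begin{proof}[Proof of Theorem \ref{COND}]
Use the bases $3,5,7^t$ with the digit sets $\{0,1\}$, $\{0,1,2\}$ and $D(t)$. As $t\to\infty$, we have $\beta\to0$ and $h\to0.0143\ldots$. So we can take $R=300$. By \eqref{sum}, Theorem \ref{SR} applies with $C_0$ independent of $t$.

For $\xi\in\R^2$ put $\xi_3=-\xi_1-\xi_2$. For each interval $J$ of $L$ levels,
\begin{equation}\label{FT}
\log|\hat\mu_J(\xi)|\le\beta L+O_t(1)-c_1\sum_i\sum_{j\log p_i\in J}\|p_i^j\xi_i\|^2,
\end{equation}
where $c_1>0$ is absolute. This is clear for the first two bases. For the third, condition on which digits lie in $\{1,2\}$. This shows that the Fourier transform at $x$ of the uniform law on $D(t)$ has modulus at most $(t+1)\prod_{j<t}(\frac{20}{33}+\frac{13}{33}|\cos\pi7^jx|)$.

We choose the constants in the following order. Put $\delta=\delta_0/10$, $\kappa=\delta/(2C_0)$ and $\gamma=c_1\delta_0/1000$. Fix $t$ so that $h>0.014$ and $C_0\beta\le\gamma/(2R)$. This determines $q$. Let $m$ be given by Theorem \ref{SR} for $\delta$ and $\epsilon=\gamma\kappa/(4Rq)$, and let $M\ge5\max\{m,1/\kappa\}$ be an integer. Finally, let $\ell_1$ be a large integer and put $n_0=M\ell_1$.

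Call a real number $S>n_0$ \emph{good} if $\mathcal R_\ell\cap[S-M\ell,S]$ is empty for all $\ell\ge\ell_1$. By Lemma \ref{RARE}, the other values of $S$ have upper density at most $2^{-c n_0}$. Here and below, $c>0$ denotes constants independent of $n_0$ and $S$.

\emph{High frequencies.} Let $S$ be good and $n_0\le n\le S$. Put $a=S-n$, $k=\kappa n$ and $K=a+k$. We make two observations.

First, $[a,S)$ is $(\delta,m)$-separated. Suppose that a frequency violates Definition \ref{SEP}. Thus it has size $2^{-K_1}$ and absolute value at most $2^{-K_1-L}$, where $L\ge n/m$ and $\sum_{b_w\ne0}\log|b_w|\le\delta L+O(1)$. A non-zero integer $b$ is a sum of at most $3\log|b|+6$ terms $\pm p_i^j$. Grouping the terms of the frequency by base, we find an element $K_1+O(1)$ of $\mathcal R_{\lfloor L/2\rfloor}$. This is impossible because $S$ is good.

Second, $|\hat\mu_{[a,K)}(\xi)|\le2^{-\gamma k}$ whenever $\max\|\xi_i\|\asymp2^{-a}$. This is the Erd\H os--Kahane argument. Fix $i$, and let $e_j\in[-1/2,1/2)$ be congruent to $p_i^j\xi_i$ mod $1$. The integers $p_ie_j-e_{j+1}$ are signed digits of $\xi_i$. The sum of their absolute values is at most the sum of their squares, and hence at most $64\sum e_j^2+O(1)$. If the bound failed, \eqref{FT} would place each $\xi_i$ within $O(2^{-K})$ of $\Lambda_i(\delta_0k/4)$. We would find an element $a+O(1)$ of $\mathcal R_{\lfloor k/2\rfloor}$, which is again impossible.

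Let $\chi$ be a smooth, real and even function on $\R^2$, equal to $1$ near $0$ and supported in $|\xi|\le1/4$. On $[-1/2,1/2]^2$, write $1-\chi(2^{S-n_0}\xi)$ as a sum of Littlewood--Paley pieces $\hat\sigma_n$, over integers $n_0\le n\le S$. Here $\hat\sigma_n$ is supported where $|\xi|\asymp2^{-a}$, and $|\sigma_n(v)|\ll_A2^{-2a}(1+2^{-a}|v|)^{-A}$ for every $A$.

Put $G=\mu_{[a,K)}*\sigma_n$. By Lemma \ref{TUBE} and the second observation,
\[
\|G\|_\infty\le2^{-2K+o(n)},\qquad\|G\|_2^2\le2^{-2K-2\gamma k/R+o(n)}.
\]
Outside a ball of radius $O(2^K)$ we have $|G|\ll2^{-2S-n}$. Since $\hat G$ is supported in $|\xi|\ll2^{-a}$, the Plancherel--P\'olya inequality gives $\sum_Q\max_Q|G|^2\ll2^{-2a}\|G\|_2^2$, where $Q$ runs over a grid of cubes of side $2^a$. So $|G|$ exceeds $2^{-2K-\gamma k/(2R)}$ on at most $2^{2k-\gamma k/R+o(n)}$ cubes. We use Theorem \ref{SR} on these cubes and Lemma \ref{TUBE} on the others. This gives $\|G*\mu_{[K,S)}\|_\infty\le2^{-2S-cn}$.

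Convolving with $\mu_{[0,a)}$ and summing over $n$, we conclude that for good $S$,
\begin{equation}\label{asy}
\big|2^{2S}\mu_{[0,S)}(0)-Z(S)\big|\le2^{-cn_0},\qquad Z(S)=2^{2S}\int\hat\mu_{[0,S)}(\xi)\chi(2^{S-n_0}\xi)\,d\xi.
\end{equation}

\emph{Low frequencies.} By Lemma \ref{TUBE}, $|Z(S)|\le2^{o(n_0)}$ uniformly in $S$. Let $\zeta_i\in[0,1]$ be independent random numbers whose base $g_i$ digits are independent and uniform in $D_i$. Put $u_i=g_i^{\lceil S/\log g_i\rceil}2^{-S}$. As $S\to\infty$,
\[
Z(S)=\E\,2^{2n_0}\hat\chi\big(2^{n_0}\pi(u_1\zeta_1,u_2\zeta_2,u_3\zeta_3)\big)+o(1).
\]
The numbers $1/\log g_i$ are linearly independent over $\mathbb Q$. So $(\log_{g_i}u_i)_i$ equidistributes in $[0,1)^3$ as $S$ varies. After averaging over $S$, the variables $u_i\zeta_i$ are independent, with densities
\[
\rho_i(y)=\frac{\mathbb P(y/g_i<\zeta_i\le y)}{y\ln g_i}\ll y^{s_i-1}.
\]
Their image under $\pi$ has density $\Theta(v)=\int\rho_1(y+v_1)\rho_2(y+v_2)\rho_3(y)\,dy$. Since $\sum(1-s_i)<1$, H\"older's inequality shows that $\Theta$ is bounded and continuous. Each $\rho_i$ is positive near $1$, so $\Theta(0)>0$.

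The mean value of $Z$ therefore tends to $\Theta(0)$ as $n_0\to\infty$. It follows that $Z(S)\ge\Theta(0)/2$ on a set of lower density at least $2^{-o(n_0)}$. For large $n_0$, this set contains arbitrarily large good $S$. For these $S$, \eqref{asy} gives $\mu_{[0,S)}(0)\gg2^{-2S}$.

Since $\#A_{[0,S)}\asymp2^{(2+h)S}$, there are $\gg2^{hS}$ integers $x\ll2^S$ with $(x,x,x)\in A_{[0,S)}$. By Kummer's theorem, $\binom{2x}{x}$ is coprime to $105$ for each of them.
\end{proof}

\section{Further remarks and problems}

\subsection{Two bases}
The proof of Theorem \ref{COND} applies to the digits $\{0,1\}$ in bases $3$ and $4$, with $\beta=0$. The linear independence is then automatic. So Conjecture \ref{SPARSE} for $3,4$ alone implies that infinitely many integers have only the digits $0$ and $1$ in both bases. These integers were studied in \cite{BY}, and the theorem of \cite{EGRS} does not cover them.

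\subsection{What is left of Graham's problem}
Conjecture \ref{SPARSE} is used only to show that $\mathcal R_\ell$ has no elements below $2^{c\ell}$. We need exponential Fourier decay because Lemma \ref{TUBE} and Theorem \ref{SR} lose a subexponential factor. Known Diophantine results give much weaker decay. An unconditional proof along these lines would require either versions of these two estimates with almost no loss, or a direct proof that the frequencies with few non-zero digits cannot cancel the main term.

\subsection{The contraction hypothesis}
We expect Theorem \ref{MAIN} to hold for all sets of consecutive digits with $h>0$. Our method does not reach this range, because $\eta_i$ is at least the square of the largest non-trivial Fourier coefficient of the uniform law on $D_i$. For short intervals of digits in a large base, this is close to $1$.

\end{document}
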